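\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\uE}{\underline E}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Connectivity and strict homotopy invariance\\ over a regular base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much connectivity is lost under $\Aff^1$-localization over a
regular scheme of dimension $d\geq 1$. For $S^1$-spectra and for $\Pro^1$-spectra
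the loss is exactly $d$. So Morel's stable connectivity conjecture fails over
every regular base of positive dimension, including $\Spec\ZZ$. For sheaves with
framed transfers the loss is exactly $d-1$, provided the closed points have
perfect residue fields. Over a Dedekind scheme of this kind, the Nisnevich
sheaves of any cohomology theory with transfers are strictly homotopy invariant.
This applies to $K$-theory without assuming the Gersten conjecture. For henselian
local rings we also describe the two cohomology groups of the Cousin complex
which Panin's general theorem leaves undetermined.
\end{abstract}

\section{Introduction}

Over a field, the Cousin complex of a cohomology theory is exact on smooth local
schemes. Morel \cite{Mo} proved two further facts: the sheaves of such a theory
are strictly homotopy invariant, and $\Aff^1$-localization preserves
connectivity. He conjectured the second fact over every regular base.

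Over a discrete valuation ring, Panin \cite{Pa} derives from a moving lemma that
the Cousin complex of an arbitrary theory is exact outside two terms; see also
\cite{GL} and \cite{SS2}. Ayoub \cite{Ay1} disproved Morel's conjecture over
certain bases of dimension at least two. His examples do not reach Dedekind
schemes. In the other direction, a base of dimension $d$ loses at most $d$
degrees of connectivity \cite{SS1}, \cite{DHKY}, \cite{Dr}.

Our main result, Theorem \ref{main}, computes the loss exactly. It settles the
one-dimensional case of Morel's conjecture in the negative, shows that the bound
$d$ is attained on \emph{every} regular base, and shows that transfers recover
exactly one degree. Theorems \ref{strict} and \ref{cousin} give the part of
Morel's theory which survives in mixed characteristic.

The closest work on the positive side is that of Druzhinin, Kolderup and
{\O}stv{\ae}r \cite{DKO}. Over one-dimensional bases they prove strict homotopy
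invariance for framed presheaves under a hypothesis on their trivial fibre
cohomology. They also obtain connectivity statements for suspension spectra,
which overlap with the case $d=1$ of Theorem \ref{upper}. Lifting framed
correspondences from a closed fibre is an idea used in \cite{DKO} and \cite{Ho}.
Our examples rest on three classical facts: rational maps to abelian schemes
extend, a nodal cubic has non-zero $K_{-1}$, and a cusp has fewer units than its
normalization.

Other questions treated in \cite{Pa} have recently seen much progress
\cite{Liu}, \cite{Tu}, \cite{Fe}. The present paper does not decide the Gersten
conjecture for the $K$-theory of a discrete valuation ring, nor the
Grothendieck--Serre conjecture over ramified regular local rings.

\section{Agreements}\label{agreements}

The base $S$ is a separated Noetherian scheme of finite Krull dimension, and
$Sm/S$ is the category of smooth separated $S$-schemes of finite type. Sheaves
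and their cohomology refer to the Nisnevich topology. Presheaves are extended to
essentially smooth schemes by filtered colimits.

For a sheaf of spectra $E$ on $Sm/S$ put $E^m(T)=\pi_{-m}E(T)$. We write
$E^m_Z(T)$ for the groups with support in a closed subset $Z$, and $\uE^m$ for the
sheaf associated with $E^m$. We call $E$ \emph{connective} if $\uE^m=0$ for $m>0$.
We call $E$ a \emph{theory} if $E(T)\to E(T\times\Aff^1)$ is an equivalence for
all $T$. The localization functor onto theories is denoted by $L$.

An abelian sheaf $M$ is \emph{strictly homotopy invariant} if its
Eilenberg--Mac~Lane sheaf $HM$ is a theory. If two terms of a short exact sequence
have this property, then so does the third. By the Leray spectral sequence for
$T\times\Aff^1\to T$, the property can be checked over the local rings of $S$.

A \emph{framed correspondence} of level $n$ from $T'$ to $T$ consists of a closed
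subset $Z\subset\Aff^n_{T'}$ finite over $T'$, an \'etale neighborhood $\Omega$ of
$Z$, functions $\varphi_1,\dots,\varphi_n$ on $\Omega$ with common zero set $Z$,
and a morphism $g:\Omega\to T$. These data are taken up to refinement of $\Omega$.
A sheaf of spectra \emph{with transfers} is a sheaf with framed transfers in the
sense of \cite{EHKSY}. Framed correspondences act on its groups $E^m$. The action
is additive for disjoint unions of supports, and the suspension correspondence
acts as the identity. Theories represented by motivic $\Pro^1$-spectra have
transfers \cite{Ho}. So do complexes of sheaves with Voevodsky transfers, or with
transfers along finite locally free morphisms. The functor $L$ commutes with
forgetting transfers \cite{EHKSY} and with essentially smooth base change.

When $S$ is local we use the following notation.
\begin{itemize}
\item $s$ is the closed point, $k$ is its residue field, and $i:s\to S$,
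$j:S-s\to S$ are the inclusions.
\item For an $S$-scheme $T$, its closed fibre is $T_s$, and $T^\circ=T-T_s$.
\item $U$ is the henselization of a smooth $S$-scheme at a point of its closed
fibre. Then $U_s$ is regular, local and henselian.
\end{itemize}

We use the following known results.
\begin{enumerate}
\item[(A)] \emph{Localization} \cite{MV}, \cite{Ho}. Let $i$ be a closed immersion
with open complement $j$. For theories, for theories with transfers and for
$\Pro^1$-spectra, the functor $i_*$ is fully faithful and there are fibre
sequences
$$j_\sharp j^*E\to E\to i_*i^*E,\qquad i_*i^!E\to E\to j_*j^*E.$$
\item[(B)] Over a field, the sheaves $\uE^m$ of any theory are strictly homotopy
invariant \cite{Mo}; for finite fields see also \cite{HK}.
\item[(C)] Let $k$ be perfect, and let $P$ be a homotopy invariant presheaf of
abelian groups on the category of framed correspondences over $k$. Suppose that
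$P$ takes finite disjoint unions to products and that the suspension
correspondence acts invertibly. Then the sheaf associated with $P$ is strictly
homotopy invariant. This is the theorem of Garkusha and Panin \cite{GP}, completed
in characteristic two and over finite fields in \cite{DP} and \cite{DK}.
\item[(D)] If $F$ is connective, then $\underline{LF}^m=0$ for $m>\dim S$. The
same vanishing holds for the theories $E_{Y,n}$ of Definition \ref{loss}
\cite{Dr}.
\item[(E)] Motivic $\Pro^1$-spectra admit the six operations, with base change
for $q_!$. If $q:Q\to S$ is a smooth curve with trivial tangent bundle, then
$q_!\mathbf 1=S^{-1}\wedge\Gm^{\wedge -1}\wedge\Sigma^\infty_{\Pro^1}Q_+$
\cite{Ay2}, \cite{CD}. The spectrum $KGL$ is stable under base change and
represents homotopy $K$-theory $KH$ \cite{Ci}.
\end{enumerate}

\section{Geometric theorems}

The first statement is the henselian form of the Quillen--Gabber moving argument;
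compare \cite{SS1}, \cite{Dr} and \cite{Pa}. The second is a form of the lifting
property used in \cite{Ho} and \cite{DKO}. Short proofs of both are included in
Section \ref{geomproofs}.

\begin{thm}[A moving lemma]\label{moving}
Let $S$ be local, let $E$ be a theory, and let $Z\subset U$ be a closed subset
which does not contain $U_s$. For every $a\in E^m_Z(U)$ there is a closed subset
$Z^{new}\supset Z$ of $U$ such that $\dim Z^{new}\leq\dim Z+1$ and $a$ vanishes in
$E^m_{Z^{new}}(U)$.

In particular, if $\xi$ is the generic point of $U_s$, then
$E^m(U)\to E^m(\Spec\OO_{U,\xi})$ is injective.
\end{thm}

\begin{thm}[A lifting lemma]\label{lifting}
Let $S$ be local and let $X\in Sm/S$. Every framed correspondence from $U_s$ to
$X_s$ is the restriction of a framed correspondence from $U$ to $X$.
\end{thm}

Now let $S=\Spec\OO$ be regular local of dimension $d\geq1$, with regular
parameters $x_1,\dots,x_d$. For $J\subset[d]=\{1,\dots,d\}$ put
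$$\OO_J=\OO/(x_r:r\in J),\qquad S_J=\Spec\OO_J,\qquad T_J=T\times_SS_J .$$
Thus $S_{[d]}=s$.

\begin{thm}[Two degenerations]\label{degen}
{\rm (a)} There are a closed subscheme $\mathcal Y$ of an abelian $S$-scheme, an
open subscheme $P\subset\mathcal Y$ which is a smooth $S$-curve, and a point
$y\in\mathcal Y(k)$ with the following properties.
\begin{enumerate}
\item[(1)] If $T$ is a regular integral Noetherian $S$-scheme with generic point
$\eta$, then $\mathcal Y(T)=\mathcal Y(\eta)$ and
$\mathcal Y(T)=\mathcal Y(T\times\Aff^1)$.
\item[(2)] For $J\neq[d]$ the point $y$ does not lift to $\mathcal Y(S_J)$.
\item[(3)] There are a locally closed curve $C\subset\mathcal Y_s$ through $y$
with $C-y\subset P_s$, and an \'etale map $u:C\to\Aff^1_k$ with $u^{-1}(0)=y$.
\end{enumerate}

{\rm (b)} There are a projective $S$-scheme $\mathcal X$ and a closed subscheme
$N\subset\mathcal X$ with the following properties.
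\begin{enumerate}
\item[(1)] $Q=\mathcal X-N$ is a smooth $S$-curve with trivial tangent bundle.
\item[(2)] For $J\neq[d]$ the scheme $\mathcal X_J$ is regular, and $N_J$ is
regular and local.
\item[(3)] $Q_s\cong\Pro^1_k-\{0,\infty\}$.
\end{enumerate}
\end{thm}

\section{General results on Cousin complexes}

\begin{thm}\label{boundary}
Let $S$ be local with perfect residue field $k$, and let $E$ be a theory with
transfers. There are strictly homotopy invariant sheaves $D^m$ and $I^m$ on $Sm/k$
and exact sequences of sheaves on $Sm/S$
\begin{equation}\label{four}
0\to i_*D^m\to\uE^m\to\underline{j_*j^*E}^{\,m}\to i_*I^{m+1}\to0 .
\end{equation}
\end{thm}

\begin{thm}[Strict homotopy invariance]\label{strict}
Let $S$ be a Dedekind scheme whose closed points have perfect residue fields. For
every theory with transfers $E$ on $Sm/S$, all the sheaves $\uE^m$ are strictly
homotopy invariant.
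\end{thm}

Algebraic $K$-theory on $Sm/S$ is represented by $KGL$, so the theorem applies
to it.

\begin{cor}
Let $S$ be as in Theorem \ref{strict}, for instance $S=\Spec\ZZ$. For all
$X\in Sm/S$ and all $p,n$ one has
$H^p(X,\underline K_n)=H^p(X\times\Aff^1,\underline K_n)$.
\end{cor}

Let $S$ be the spectrum of a discrete valuation ring, and let $\eta$ be the
generic point of $U$. As in \cite{Pa}, denote by $Cous(E,U;m)$ the complex
$$0\to E^m(U)\to E^m(\eta)\to\bigoplus_{z\in U^{(1)}}E^{m+1}_z(U)\to
\bigoplus_{z\in U^{(2)}}E^{m+2}_z(U)\to\cdots .$$
The exactness assertion in the next theorem is known \cite{SS2}, \cite{Pa}. What we
add is the description of the two remaining groups by strictly homotopy invariant
sheaves on the closed fibre.

\begin{thm}\label{cousin}
Let $S$ be the spectrum of a discrete valuation ring with perfect residue field,
and let $E$ be a theory with transfers.
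\begin{enumerate}
\item[(a)] The cohomology of $Cous(E,U;m)$ is $D^m(U_s)$ at the term $E^m(U)$ and
$D^{m+1}(U_s)$ at the term of codimension one. The complex is exact elsewhere.
\item[(b)] Suppose $E^r(U)\to E^r(\eta)$ is injective for $r=m,m+1$ whenever the
henselian scheme $U$ has dimension one. Then $Cous(E,U;m)$ is exact for all $U$.
\end{enumerate}
\end{thm}

\section{The loss of connectivity}

\begin{defn}\label{loss}
Let $\ell(S)$ be the least $r\geq0$ such that $\underline{LF}^m=0$ for all $m>r$
and all connective sheaves of spectra $F$ on $Sm/S$. Define $\ell^{tr}(S)$ in the
same way, using only those $F$ which have transfers.

For $Y\in Sm/S$ and $n\in\ZZ$ let $E_{Y,n}$ be the theory with
$$E^m_{Y,n}(T)=[\Sigma^\infty_{\Pro^1}T_+,\
S^m\wedge\Gm^{\wedge n}\wedge\Sigma^\infty_{\Pro^1}Y_+].$$
Let $\ell^{\Pro^1}(S)$ be the least $r\geq0$ such that $\uE^m_{Y,n}=0$ for all
$m>r$, all $Y$ and all $n$.
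\end{defn}

Morel's conjecture says that $\ell(S)=0$ for regular $S$.

\begin{thm}[Main theorem]\label{main}
Let $S$ be regular of dimension $d\geq1$. Then
$$\ell(S)=\ell^{\Pro^1}(S)=d .$$
If the points of codimension $d$ have perfect residue fields, then
$$\ell^{tr}(S)=d-1 .$$
\end{thm}

In view of (D), this is the combination of the next three theorems.

\begin{thm}\label{upper}
Let $S$ have dimension $d\geq1$; it need not be regular. If the points of
codimension $d$ have perfect residue fields, then $\ell^{tr}(S)\leq d-1$.
\end{thm}

\begin{thm}\label{lower}
Let $S$ be regular of dimension $d\geq1$.
\begin{enumerate}
\item[(a)] There is a smooth $S$-curve $Y$ such that, for
$E=L\Sigma^\infty_{S^1}Y_+$, some stalk of $\uE^d$ has an element of infinite
order.
\item[(b)] There is a smooth $S$-curve $Y'$ such that some stalk of
$\uE^d_{Y',-1}$ has an element of infinite order.
\end{enumerate}
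\end{thm}

\begin{thm}\label{lowertr}
Let $S$ be regular of dimension $d\geq2$. There is an abelian sheaf with transfers
$M$ such that $\underline{LHM}^{\,d-1}\neq0$.
\end{thm}

\begin{cor}\label{dedekind}
Let $S$ be a Dedekind scheme of dimension one.
\begin{enumerate}
\item[(a)] Morel's conjecture is false for $S$, even with rational coefficients.
\item[(b)] There is a theory $E$ on $Sm/S$ such that $\uE^1$ is not strictly
homotopy invariant. So the transfers cannot be omitted in Theorem \ref{strict}.
\item[(c)] If the closed points have perfect residue fields, then
$\Aff^1$-localization preserves connective complexes of sheaves with Voevodsky
transfers.
\end{enumerate}
\end{cor}

\section{Proofs of Theorems \ref{moving}, \ref{lifting} and \ref{degen}}
\label{geomproofs}

\begin{lem}\label{split}
Let $\Omega\to\Aff^n_U$ be \'etale, separated and of finite type, and let
$Z\subset\Omega$ be a closed subscheme. Let $z$ be an isolated point of the closed
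fibre of $Z\to U$ which has the same residue field as its image in $\Aff^n_U$.
After replacing $\Omega$ with an open neighborhood of $z$, the following holds:
$Z$ is local and finite over $U$, the map $Z\to\Aff^n_U$ is a closed immersion,
and $Z$ is the full preimage of its image.
\end{lem}

\begin{proof}
Since $U$ is henselian, $Z=Z'\sqcup Z''$ with $Z'=\Spec\OO_{Z,z}$ finite over $U$.
The map $Z'\to\Aff^n_U$ is finite and unramified. Its source has one closed point,
and the residue extension there is trivial. By Nakayama's lemma it is a closed
immersion. Now $Z'$ is a section of the separated \'etale morphism
$\Omega\times_{\Aff^n_U}Z'\to Z'$, so it is open and closed in this fibre product.
Delete from $\Omega$ the rest of the fibre product and the set $Z''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moving}]
We may assume $Z\neq\emptyset$. Write $U=X^h_x$. After replacing $X$ with an affine
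\'etale neighborhood, we may assume that $Z$ and $a$ come from a closed subset
$Z_X\subset X$ and a class $a_X\in E^m_{Z_X}(X)$, and that there is an \'etale map
$e:X\to\Aff^n_S$. Since $Z$ does not contain $U_s$, we have $n\geq1$, and some
function $h$ vanishing on $Z_X$ is non-zero in $\OO_{X_s,x}$.

Put $\kappa=k(x)$. The completed local ring of $X_\kappa$ at its rational point
over $x$ is $\kappa[[w_1,\dots,w_n]]$, where $w_r=e_r-e_r(x)$. The image of $h$ in
this ring is non-zero. It is divisible by only finitely many of the prime elements
$w_n-w_1^N$. Iterating this remark, we find $N_2,\dots,N_n\geq1$ such that
$h(\gamma(\tau))\neq0$ in $\kappa[[\tau]]$, where
$\gamma(\tau)=(\tau,\tau^{N_2},\dots,\tau^{N_n})$.

The morphism $\Aff^1_U\to\Aff^n_S$, $(u,\tau)\mapsto e(u)+\gamma(\tau)$, is flat. Put
$\Omega=\Aff^1_U\times_{\Aff^n_S}X$. This scheme is \'etale over $\Aff^1_U$, and the
projection $\rho:\Omega\to X$ is flat. The canonical map $U\to X$ gives a lift
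$\Delta:U\to\Omega$ of the zero section. By the choice of $\gamma$, the point
$z=\Delta(x)$ is isolated in the closed fibre of $Z'=\rho^{-1}(Z_X)$.

Shrink $\Omega$ as in Lemma \ref{split}. It still contains $\Delta(U)$, because $U$
is local. By excision, $\rho^*a_X$ comes from a class $b\in E^m_{Z'}(\Aff^1_U)$.
The restriction of $b$ to $\tau=0$ is $a$. Its restriction to $\tau=1$ is zero,
since the only closed point of $Z'$ lies on $\tau=0$.

Let $Z^{new}$ be the image of $Z'$ in $U$. It is closed and contains $Z$. Flatness
of $\rho$ gives $\dim Z^{new}\leq\dim Z'=\dim Z+1$. By homotopy invariance the two
restriction maps $E^m_{Z^{new}\times\Aff^1}(\Aff^1_U)\to E^m_{Z^{new}}(U)$
coincide. Hence $a$ vanishes in $E^m_{Z^{new}}(U)$.

Finally, a class in $E^m(U)$ which vanishes on $\Spec\OO_{U,\xi}$ comes from
$E^m_Z(U)$ for a closed subset $Z$ with $\xi\notin Z$. So it is zero.
\end{proof}

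\begin{proof}[Proof of Theorem \ref{lifting}]
Let $(Z,\Omega,\varphi,g)$ be the given correspondence. Its support is a finite
disjoint union of local schemes, so we may assume that $Z$ is local with closed
point $z$. Let $R$ be the henselization of $\Aff^n_U$ at $z$. Then $R_s$ is the
henselization of $\Aff^n_{U_s}$ at $z$. It is also the limit of the \'etale
neighborhoods of $Z$. Thus the correspondence is determined by the restrictions of
$\varphi$ and $g$ to $R_s$.

Lift $\varphi$ to functions $\tilde\varphi$ on $R$. Since $(R,R_s)$ is a henselian
pair and $X$ is smooth, $g$ lifts to $\tilde g:R\to X$. Spread $\tilde\varphi$ and
$\tilde g$ out to an \'etale neighborhood of $z$ in $\Aff^n_U$. The point $z$ is
isolated in the closed fibre of $\{\tilde\varphi=0\}$ over $U$. Lemma \ref{split}
now gives the required framed correspondence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degen}]
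Put $t=x_1+\dots+x_d$. For every $J\neq[d]$, the image of $t$ in $\OO_J$ lies in
the maximal ideal but not in its square.

(a) Take an elliptic curve $A$ over $S$. One can use $v^2+v=w^3$ if
$\operatorname{char}k\neq3$, and $v^2=w^3+w$ otherwise. Choose an open neighborhood
$A'$ of the zero section and an \'etale map $u:A'\to\Aff^1_S$ such that $u^{-1}(0)$
is the zero section. Put
$$\mathcal Y'=\{(a,b)\in A'\times_SA':u(a)u(b)=t\},\qquad
P=\mathcal Y'-\{u(a)=u(b)=0\}.$$
Then $P$ is a smooth $S$-curve. Let $\mathcal Y$ be the schematic closure of
$\mathcal Y'$ in $A\times_SA$. Put $y=(0,0)$ and $C=A'_s\times\{0\}$. Property (3)
is clear.

An $S_J$-point of $\mathcal Y$ through $y$ lies in the open subscheme
$\mathcal Y'$. It expresses $t$ as a product of two elements of the maximal ideal
of $\OO_J$. This is impossible for $J\neq[d]$, which proves (2).

A rational section of an abelian scheme over a regular scheme is defined
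everywhere \cite[8.4, Corollary 6]{BLR}. If it lies generically in the closed
subscheme $\mathcal Y$, then it lies in $\mathcal Y$. Also, every morphism from the
affine line to an abelian variety is constant. This proves (1).

(b) Let $\mathcal X\subset\Pro^2_S$ be the Weierstrass cubic
$$v^2+wv=w^3+t,$$
and let $N=\{v=w=0\}\cong\Spec\OO/t$. The discriminant is $-t(1+432t)$, and $1+432t$
is a unit. Over $t=0$ the only singular point of a fibre is $v=w=0$. So $Q$ is
smooth, and the invariant differential trivializes its cotangent bundle.

For $J\neq[d]$ the scheme $N_J=\Spec\OO_J/t$ is regular and local. At a point of
$N_J$, the equation of $\mathcal X_J$ is congruent to $-t$ modulo the square of the
maximal ideal of the plane over $S_J$. Since $t$ is a regular parameter there,
$\mathcal X_J$ is regular. Finally, the slope $v/w$ identifies $Q_s$ with
$\Pro^1_k-\{0,-1\}$.
\end{proof}

\section{Proofs of Theorems \ref{boundary}, \ref{strict} and \ref{cousin}}

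\begin{proof}[Reducing Theorem \ref{boundary} to Theorem \ref{lifting}]
Put $G=i^!E$. This is a theory with transfers on $Sm/k$. By (A), every $X\in Sm/S$
has a long exact sequence
\begin{equation}\label{les}
\cdots\to E^{m-1}(X^\circ)\xrightarrow{\partial}G^m(X_s)\to E^m(X)\to
E^m(X^\circ)\xrightarrow{\partial}\cdots,
\end{equation}
compatible with framed correspondences over $S$.

For $T\in Sm/k$ let $B^m(T)\subset G^m(T)$ consist of the classes $a$ with the
following property: for every $U$ and every $k$-morphism $f:U_s\to T$, the class
$f^*a$ lies in $\partial E^{m-1}(U^\circ)$. This is a subpresheaf of $G^m$, and it
takes finite disjoint unions to products. It is homotopy invariant, like every
subpresheaf of a homotopy invariant presheaf.

If $b\in E^{m-1}(X^\circ)$, then $\partial b\in B^m(X_s)$, since every morphism
$U_s\to X_s$ lifts to $U\to X$. It follows that
\begin{equation}\label{stalk}
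B^m(U_s)=\partial E^{m-1}(U^\circ).
\end{equation}

We claim that $B^m$ is stable under framed correspondences. It suffices to take
$a\in B^m(T)$ and a framed correspondence $c=(Z,\Omega,\varphi,g)$ from $U_s$ to
$T$, and to show that $c^*a\in\partial E^{m-1}(U^\circ)$. By additivity we may
assume that $Z$ is local. Let $\tau\in T$ be the image of its closed point.

A Zariski neighborhood of $\tau$ is the closed fibre of a smooth $S$-scheme $X$.
Apply the definition of $B^m$ to the henselization $X^h_\tau$. After replacing $X$
with an \'etale neighborhood of $\tau$, we get $a|_{X_s}=\partial b$ with
$b\in E^{m-1}(X^\circ)$. Now $X_s\to T$ is an \'etale neighborhood of $\tau$ with
trivial residue extension. Since $Z$ is henselian local, $g$ factors through $X_s$
after a refinement of $\Omega$. So $c$ factors through a framed correspondence $c'$
from $U_s$ to $X_s$. By Theorem \ref{lifting}, $c'$ lifts to a framed
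correspondence $\tilde c$ from $U$ to $X$. Then
$$c^*a=c'^*\partial b=\partial(\tilde c^{\,*}b),$$
and the claim follows.

The suspension correspondence acts as the identity on $G^m$, hence on $B^m$. By
(C), the sheaf $I^m$ associated with $B^m$ is strictly homotopy invariant. So is
$\underline G^m$ by (B), and therefore so is $D^m=\underline G^m/I^m$. Sheafify
\eqref{les}. By \eqref{stalk} the image of $\partial$ becomes $i_*I^m$. This gives
\eqref{four}.
\end{proof}

\begin{proof}[Reducing Theorem \ref{strict} to Theorems \ref{moving} and \ref{boundary}]
The assertion can be checked over the local rings of $S$. By (B) we may assume
that $S$ is the spectrum of a discrete valuation ring.

Let $M^m$ be the restriction of $\uE^m$ to smooth schemes over the fraction field.
It is strictly homotopy invariant by (B), so $j_*HM^m$ is a theory. Apply the last
assertion of Theorem \ref{moving} to this theory. Since
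$(\Spec\OO_{U,\xi})^\circ=\eta$, the map
$$H^p(U^\circ,M^m)\to H^p(\eta,M^m)$$
is injective. Hence $H^p(U^\circ,M^m)=0$ for $p>0$, that is, $R^pj_*M^m=0$ for
$p>0$.

This has two consequences. First, $H^p(X,j_*M^m)=H^p(X^\circ,M^m)$, so $j_*M^m$ is
strictly homotopy invariant. Second, the descent spectral sequence on $U^\circ$
degenerates, so $\underline{j_*j^*E}^{\,m}=j_*M^m$.

The functor $i_*$ is exact and preserves cohomology. So $i_*D^m$ and $i_*I^{m+1}$
are strictly homotopy invariant as well. Thus three of the four sheaves in
\eqref{four} have this property, and then so does $\uE^m$.
\end{proof}

\begin{proof}[Reducing Theorem \ref{cousin} to Theorems \ref{moving} and \ref{boundary}]
Write $E^r_{\geq c}(U)$ for cohomology with supports of codimension at least $c$. A
closed subset of codimension at least two cannot contain $U_s$. By Theorem
\ref{moving}, the maps $E^r_{\geq c+1}(U)\to E^r_{\geq c}(U)$ therefore vanish for
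$c\geq1$. For these $c$ we get exact sequences
$$0\to E^r_{\geq c}(U)\to\bigoplus_{z\in U^{(c)}}E^r_z(U)\to
E^{r+1}_{\geq c+1}(U)\to0 .$$
So the terms of positive codimension in $Cous(E,U;m)$ form a resolution of
$E^{m+1}_{\geq1}(U)$. Consider the exact sequence
$$E^m(U)\to E^m(\eta)\to E^{m+1}_{\geq1}(U)\to E^{m+1}(U)\to E^{m+1}(\eta).$$
It shows that the only cohomology groups of $Cous(E,U;m)$ are the kernels of
$E^r(U)\to E^r(\eta)$ for $r=m,m+1$, in the stated positions.

Theorem \ref{moving} for the theory $j_*j^*E$ shows that
$E^r(U^\circ)\to E^r(\eta)$ is injective. By \eqref{four}, the kernel of
$E^r(U)\to E^r(\eta)$ is thus $D^r(U_s)$. This proves (a).

The hypothesis of (b) says that $D^m$ and $D^{m+1}$ vanish on the function fields
of all smooth $k$-varieties. Theorem \ref{moving} over $k$, applied to $HD^r$,
then gives $D^r(U_s)=0$ for all $U$ and $r=m,m+1$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

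\begin{lem}\label{top}
Let $F$ be connective, let $E=LF$, and let $r\geq1$. Suppose that $\uE^m=0$ for
$m>r$ and that $\uE^r$ is strictly homotopy invariant. Then $\uE^r=0$.
\end{lem}

\begin{proof}
The truncation map $E\to\Sigma^{-r}H\uE^r$ induces the identity on $\uE^r$. Its
target is a theory, so it is determined by its composite with $F\to E$. This
composite is null, because $F$ is connective and $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $F$ be a connective sheaf of spectra with transfers, and put $E=LF$. Apply (D)
over the local rings of $S$. It gives:
\begin{equation}\label{support}
\text{the stalks of }\uE^q\text{ vanish over the points of }S
\text{ of codimension}<q .
\end{equation}
By Lemma \ref{top} it suffices to prove that $\uE^d$ is strictly homotopy
invariant. This can be checked over the local rings of $S$. By \eqref{support} we
may assume that $S$ is local of dimension $d$. Then $k$ is perfect.

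We claim that $E^d(U^\circ)=0$ for every $U$. Put $T=(\Spec\OO_{U,\xi})^\circ$.
Theorem \ref{moving} for $j_*j^*E$ embeds $E^d(U^\circ)$ in $E^d(T)$. The ring
$\OO_{U,\xi}$ is flat over $S$ and its closed fibre is a field. So it has dimension
$d$, and $\dim T=d-1$.

Consider a point of $T$ lying over a point of $S$ of codimension at least $q$. By
flatness it has codimension at least $q$, so its closure in $T$ has dimension at
most $d-1-q$. By \eqref{support}, the restriction of $\uE^q$ to the small Nisnevich
site of $T$ is therefore a filtered union of sheaves supported on closed subsets
of dimension at most $d-1-q$. Nisnevich cohomological dimension is bounded by Krull
dimension. Hence
$$H^p(T,\uE^q)=0\quad\text{for }p+q\geq d .$$
The descent spectral sequence gives $E^d(T)=0$, which proves the claim.

The claim and \eqref{support} show that $\underline{j_*j^*E}^{\,d}=0$. By Theorem
\ref{boundary}, $\uE^d=i_*D^d$. This sheaf is strictly homotopy invariant.
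\end{proof}

\section{Proof of Theorem \ref{lower}}

Choose a point of codimension $d$ in $S$. The schemes constructed in the proof of
Theorem \ref{degen} are defined over its local ring, and so over a Zariski
neighborhood. We only have to compute a stalk at this point. So we may assume that
$S$ is henselian local of dimension $d$. Put
$$W=S-\{x_1\cdots x_d=0\},\qquad Y=P\times_SW,\qquad Y'=Q\times_SW,$$
with $P$ and $Q$ as in Theorem \ref{degen}.

Let $i_J:S_J\to S$ and $w:W\to S$ be the inclusions. The functor $i_{J*}i_J^*$ is
the composite of the functors $i_{\{r\}*}i_{\{r\}}^*$ for $r\in J$. Apply (A) once
for each $r\in[d]$. For a theory or a $\Pro^1$-spectrum $E$ we obtain
\begin{equation}\label{cube}
w_\sharp w^*E\simeq\tfib_{J\subset[d]}\ i_{J*}i_J^*E,
\end{equation}
where $\tfib$ denotes the total fibre of a cube.

For a cube of spectra $(X_J)_{J\subset[d]}$ there is a natural map
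$\Sigma^{-d}X_{[d]}\to\tfib X$. Denote the induced homomorphisms by
$$\beta:\pi_rX_{[d]}\to\pi_{r-d}\tfib X .$$

\begin{lem}\label{cubelemma}
Suppose $\pi_nX_J=0$ for all $n<r$ and all $J\neq[d]$. Then the kernel of $\beta$
on $\pi_rX_{[d]}$ is the sum of the images of the groups $\pi_rX_J$ with $|J|=d-1$.
\end{lem}

\begin{proof}
Let $R$ be the cofibre of $\Sigma^{-d}X_{[d]}\to\tfib X$. The kernel of $\beta$ is
the image of $\pi_{r-d+1}R$. The spectrum $R$ has a finite filtration with
quotients $\bigoplus_{|J|=c}\Sigma^{-c}X_J$ for $c=d-1,\dots,0$. By hypothesis, the
quotients with $c\leq d-2$ have trivial $\pi_{r-d+1}$. So
$\bigoplus_{|J|=d-1}\pi_rX_J$ maps onto $\pi_{r-d+1}R$. On each summand, the
resulting map to $\pi_rX_{[d]}$ is the edge of the cube up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(a)]
We first construct theories which will detect the required class. For a regular
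Noetherian $S$-scheme $T$ with connected components $T_\alpha$ put
$$\Phi(T)=\bigoplus_\alpha\ZZ[\mathcal Y(T_\alpha)],$$
where $\ZZ[-]$ denotes the free abelian group on a set. This is a presheaf on such
schemes. By Theorem \ref{degen}(a)(1), it is homotopy invariant and takes dense
open immersions to isomorphisms.

Consider an elementary Nisnevich square over a connected regular scheme. If its
open part is non-empty, then both open immersions in the square are dense. If the
open part is empty, then both \'etale maps are isomorphisms. In either case $\Phi$
takes two parallel sides of the square to isomorphisms. Therefore the objectwise
Eilenberg--Mac~Lane spectra
$$G_J(T)=H(\Phi(T_J)),\qquad T\in Sm/S,$$
form a cube of theories. Each $G_J$ lies in the image of $i_{J*}$.

Put $E=L\Sigma^\infty_{S^1}P_+$. The inclusion $P\subset\mathcal Y$ is an element of
$\Phi(P)$, so it gives a map $E\to G_\emptyset$. Since $i_{J*}i_J^*$ is the
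reflection onto the image of $i_{J*}$, this map extends to a map of cubes
$i_{J*}i_J^*E\to G_J$. Taking sections over $S$, we get a map of cubes of spectra
$$X_J=(L\Sigma^\infty_{S^1}P_{J+})(S_J)\longrightarrow
X'_J=H(\ZZ[\mathcal Y(S_J)]).$$
By \eqref{cube}, $\tfib X=(L\Sigma^\infty_{S^1}Y_+)(S)$.

Next we show that $[y]$ is in the image of $\pi_0X_{[d]}\to\ZZ[\mathcal Y(k)]$,
although $y$ is not a point of $P$. We work over $k$ with the curve $C$ of Theorem
\ref{degen}(a)(3). The point $y$ defines an element of
$\pi_0(L\Sigma^\infty_{S^1}C_+)(k)$. The map $u$ identifies the sheaf $C/(C-y)$ with
$\Aff^1/(\Aff^1-0)$ and sends $y$ to $0$. In the latter sheaf, $0$ is
$\Aff^1$-homotopic to $1$, which is the base point. Hence the class of $y$ lifts to
$\pi_0(L\Sigma^\infty_{S^1}(C-y)_+)(k)$.

Let $\alpha\in\pi_0X_{[d]}$ be the image of such a lift under $C-y\subset P_s$. The
inclusions of $C$ and of $P_s$ in $\mathcal Y$ define maps to $H\Phi$, and these
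agree on $C-y$. Thus $\alpha$ maps to $[y]$.

By Theorem \ref{degen}(a)(2), the coefficient of $[y]$ vanishes on the image of
$\ZZ[\mathcal Y(S_J)]$ for every $J\neq[d]$. Lemma \ref{cubelemma} with $r=0$ shows
that $\beta[y]$ has infinite order in $\pi_{-d}\tfib X'$. Hence $\beta\alpha$ has
infinite order in $\pi_{-d}(L\Sigma^\infty_{S^1}Y_+)(S)$. As $S$ is henselian, this
group is the required stalk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(b)]
Let $q:Q\to S$ be the structure map. Consider the cubes of mapping spectra
$$X_J=\operatorname{Map}(\mathbf 1,\ i_{J*}i_J^*q_!\mathbf 1),\qquad
X'_J=\operatorname{Map}(\mathbf 1,\ i_{J*}i_J^*q_!KGL).$$
The unit of $KGL$ gives a map $X\to X'$. By \eqref{cube} and (E),
$$\pi_{-d-1}\tfib X=E^d_{Y',-1}(S).$$

Base change and localization for the compactification $Q_J\subset\mathcal X_J$ give
$$X'_J=\fib\bigl(KH(\mathcal X_J)\to KH(N_J)\bigr).$$
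Let $J\neq[d]$. Both schemes are regular, so they have no negative $KH$-groups. The
map on $KH_0$ is surjective, since $K_0(N_J)=\ZZ$. Thus $\pi_nX'_J=0$ for $n<0$. By
Lemma \ref{cubelemma} with $r=-1$, the map $\beta$ is injective on
$\pi_{-1}X'_{[d]}$.

At the vertex $[d]$ we use instead the compactification $\Pro^1_k$ of
$Q_s=\Pro^1_k-\{0,\infty\}$. For a scheme $T$, let $\mathbb S(T)$ denote the
endomorphism spectrum of the motivic sphere over $T$. Then
\begin{align*}
X_{[d]}&=\fib\bigl(\mathbb S(\Pro^1_k)\to\mathbb S(k)\oplus\mathbb S(k)\bigr),\\
X'_{[d]}&=\fib\bigl(K(\Pro^1_k)\to K(k)\oplus K(k)\bigr).
\end{align*}
Let $\alpha\in\pi_{-1}X_{[d]}$ be the boundary of $(1,0)$. Its image generates the
group
$$\pi_{-1}X'_{[d]}=(\ZZ\oplus\ZZ)/\ZZ(1,1)\cong\ZZ .$$
Hence $\beta\alpha\in E^d_{Y',-1}(S)$ has infinite order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dedekind}]
Assertion (a) is Theorem \ref{lower}(a) for $d=1$, since $L$ commutes with
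rationalization. For the theory $E$ of that theorem, $\uE^1\neq0$, while $\uE^m=0$
for $m>1$ by (D). So (b) follows from Lemma \ref{top}. Assertion (c) is a case of
Theorem \ref{upper}.
\end{proof}

\section{Proof of Theorem \ref{lowertr}}

\begin{proof}[Proof of Theorem \ref{lowertr}]
Let $\OO$ be the local ring of $S$ at a point of codimension $d$, with regular
parameters $x_1,\dots,x_d$. The sheaves below are given by formulas which make sense
on $Sm/S$, and $L$ commutes with localization of the base. So we may assume that
$S=\Spec\OO$.

Put $J_0=\{2,\dots,d\}$ and consider the finite flat $S$-scheme
$$\mathcal Z=\Spec\OO[v]/(v^2-x_1^3-x_2-\dots-x_d).$$
For a proper subset $J$ of $J_0$ the scheme $\mathcal Z_J$ is regular, because its
equation has a non-zero linear term. The scheme $\mathcal Z_{J_0}$ is the cusp
$v^2=x_1^3$. Its normalization is the regular scheme
$$\widetilde{\mathcal Z}_{J_0}=\Spec\OO_{J_0}[z]/(z^2-x_1),\qquad v=z^3 .$$
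Put $\widetilde{\mathcal Z}_J=\mathcal Z_J$ for the other $J\subset J_0$. Define two
cubes of abelian sheaves on $Sm/S$, indexed by $J\subset J_0$:
$$A_J(T)=\Gamma(T\times_S\mathcal Z_J,\OO^\times),\qquad
\widetilde A_J(T)=\Gamma(T\times_S\widetilde{\mathcal Z}_J,\OO^\times).$$
Norms along finite locally free morphisms give these sheaves transfers. Let
$A^\bullet\subset\widetilde A^\bullet$ be the total complexes, with the vertex $J$
placed in degree $|J|$. We establish three facts.

\emph{The complex $\widetilde A^\bullet$ is a theory.} Direct image along a finite
morphism is exact in the Nisnevich topology. So the cohomology of $\widetilde A_J$
on $T$ is that of $\Gm$ on the regular scheme $T\times_S\widetilde{\mathcal Z}_J$. It
consists of the units and the Picard group, and both are homotopy invariant.

\emph{The complex $A^\bullet$ is exact in positive degrees.} A stalk of $A^\bullet$
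is a finite product of total complexes of cubes $J\mapsto R_J^\times$, where $R$ is
a local flat $\OO$-algebra and $R_J=R\otimes_\OO\OO_J$. Let $J$, $J'$ and $\{r\}$ be
disjoint subsets of $J_0$, and put $f=\prod_{l\in J'}x_l$. The map
$$(1+fR_J)^\times\to(1+fR_{J\cup\{r\}})^\times$$
is surjective, since $R$ is local. Its kernel is $(1+fx_rR_J)^\times$, since $f$ is a
non-zero-divisor in $R_{J\cup\{r\}}$. Taking kernels in one direction of the cube at
a time proves the assertion. So $A^\bullet$ is quasi-isomorphic to the sheaf with
transfers $M=H^0(A^\bullet)$.

\emph{The quotient $\widetilde A^\bullet/A^\bullet$ is $i_*\Ga$ placed in degree
$d-1$.} The two cubes differ only at $J_0$, and only over the closed point of $S$.
Let $R$ be the coordinate ring of $U_{J_0}$. The formula
$a+bz\mapsto b/a\bmod x_1$ defines a surjective homomorphism
$$\bigl(R[z]/(z^2-x_1)\bigr)^\times\to R/x_1R=\Ga(U_s).$$
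Its kernel is the group of units of the subring $R\oplus Rz^3$, as required.

Multiplication by the coordinate on $\Aff^1$ is a homotopy between the zero map and
the identity of $i_*\Ga$. Hence $L$ annihilates this sheaf. The three facts now give
$LHM\simeq\widetilde A^\bullet$. Since $d-1\geq1$, they also give
$$\underline{LHM}^{\,d-1}=H^{d-1}(\widetilde A^\bullet)=i_*\Ga\neq0 .$$
This proves Theorem \ref{lowertr} and completes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{EHKSY}

\bibitem[Ay1]{Ay1} J. Ayoub, \emph{Un contre-exemple \`a la conjecture de
$\mathbb A^1$-connexit\'e de F.~Morel}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem[Ay2]{Ay2} J. Ayoub, \emph{Les six op\'erations de Grothendieck et le
formalisme des cycles \'evanescents dans le monde motivique}, Ast\'erisque 314, 315
(2007).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models},
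Springer, 1990.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie
invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed
motives}, Springer, 2019.

\bibitem[DHKY]{DHKY} N. Deshmukh, A. Hogadi, G. Kulkarni, S. Yadav, \emph{Gabber's
presentation lemma over noetherian domains}, J. Algebra 569 (2021).

\bibitem[Dr]{Dr} A. Druzhinin, \emph{Stable connectivity over a base},
arXiv:1911.05014.

\bibitem[DK\O]{DKO} A. Druzhinin, H. Kolderup, P. A. {\O}stv{\ae}r, \emph{The trivial
fiber topology and framed motives over the integers}, arXiv:2012.07365.

\bibitem[DK]{DK} A. Druzhinin, J. I. Kylling, \emph{Framed correspondences and the
zeroth stable motivic homotopy group in odd characteristic}, arXiv:1809.03238.

\bibitem[DP]{DP} A. Druzhinin, I. Panin, \emph{Surjectivity of the \'etale excision
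map for homotopy invariant framed presheaves}, arXiv:1808.07765.

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson,
\emph{Motivic infinite loop spaces}, Camb. J. Math. 9 (2021).

\bibitem[Fe]{Fe} N. Feld, \emph{Finite-coefficient Gersten injectivity fails in
ramified mixed characteristic}, arXiv:2608.05005.

\bibitem[GP]{GP} G. Garkusha, I. Panin, \emph{Homotopy invariant presheaves with
framed transfers}, Camb. J. Math. 8 (2020).

\bibitem[GL]{GL} H. Gillet, M. Levine, \emph{The relative form of Gersten's
conjecture over a discrete valuation ring: the smooth case}, J. Pure Appl. Algebra
46 (1987).

\bibitem[HK]{HK} A. Hogadi, G. Kulkarni, \emph{Gabber's presentation lemma for finite
fields}, J. Reine Angew. Math. 759 (2020).

\bibitem[Ho]{Ho} M. Hoyois, \emph{The localization theorem for framed motivic
spaces}, Compos. Math. 157 (2021).

\bibitem[Liu]{Liu} F. Liu, \emph{The unramified Grothendieck--Serre conjecture},
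arXiv:2609.20015.

\bibitem[Mo]{Mo} F. Morel, \emph{The stable $\mathbb A^1$-connectivity theorems},
$K$-Theory 35 (2005).

\bibitem[MV]{MV} F. Morel, V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory of
schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[Pa]{Pa} I. Panin, \emph{Moving lemmas in mixed characteristic and
applications}, arXiv preprint, February 2022.

\bibitem[SS1]{SS1} J. Schmidt, F. Strunk, \emph{Stable $\mathbb A^1$-connectivity
over Dedekind schemes}, Ann. $K$-Theory 3 (2018).

\bibitem[SS2]{SS2} J. Schmidt, F. Strunk, \emph{A Bloch--Ogus theorem for henselian
local rings in mixed characteristic}, Math. Z. 303 (2023).

\bibitem[Tu]{Tu} A. Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the
isotropy of quadratic forms}, arXiv:2612.04284.

\end{thebibliography}

\end{document}
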